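\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ohk}{\Omega_k^h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A maximum principle proof of a Wiener-type test]{A maximum principle proof of the Wiener-type test under two-sided Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wiener-type test of Lanconelli, Tralli and Uguzzoni for hypoelliptic diffusion operators whose fundamental solution has two-sided Gaussian bounds with respect to a doubling distance. For the sufficient condition we add up potentials carried by the complement of the domain, and we use the maximum principle to control the supremum of the sum by its value at the boundary point. The argument involves no Green function, no H\"older estimate and no iteration over scales. It also reduces the exponential loss in the sufficient condition to a logarithmic one.
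\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This note deals with boundary regularity for the operator
$$\Hop=\sum_{i,j=1}^N q_{i,j}(z)\partial^2_{x_i,x_j}+\sum_{k=1}^N q_k(z)\partial_{x_k}-\partial_t,\qquad z=(x,t)\in S=\R^N\times\,]T_1,T_2[,$$
where $-\infty\le T_1<T_2\le\infty$. Our hypotheses are those of Lanconelli, Tralli and Uguzzoni \cite{LTU}. The coefficients are smooth, the matrix $(q_{i,j})$ is symmetric, nonnegative definite and nowhere zero, and both $\Hop$ and $\Hop^*$ are hypoelliptic. There is a fundamental solution $\Gamma(z,\zeta)$, $\zeta=(\xi,\tau)$, which is smooth off the diagonal and locally integrable in $z$. It satisfies $\Hop\Gamma(\cdot,\zeta)=-\delta_\zeta$ and, for all $\psi\in C_c(\R^N)$, $y\in\R^N$ and $\tau\in\,]T_1,T_2[$,
\begin{equation}\label{initial}
\int_{\R^N}\Gamma(x,t,\xi,\tau)\psi(\xi)\,d\xi\to\psi(y)\qquad\text{as }(x,t)\to(y,\tau),\ t>\tau.
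\end{equation}
The space $\R^N$ carries a distance $d$, with open balls $B(x,r)$ of Lebesgue measure $|B(x,r)|$, such that:
\begin{enumerate}
\item[(D1)] $d$ is complete and induces the Euclidean topology, and for fixed $x$ one has $d(x,\xi)\to\infty$ exactly when $|\xi|\to\infty$;
\item[(D2)] $|B(x,2r)|\le c_d|B(x,r)|$ for all $x$ and $r$, with a constant $c_d>1$;
\item[(D3)] any two points $x,y$ are joined by a continuous path whose points $\eta$ all satisfy $d(x,y)=d(x,\eta)+d(\eta,y)$.
\end{enumerate}
For $a>0$ put
$$\G_a(z,\zeta)=\frac{1}{|B(x,\sqrt{t-\tau})|}\exp\left(-a\frac{d^2(x,\xi)}{t-\tau}\right)\quad\text{if }t>\tau,\qquad \G_a(z,\zeta)=0\quad\text{if }t\le\tau.$$
The last hypothesis is that, for some constants $a_0,b_0>0$ and $\Lambda\ge1$,
\begin{equation}\tag{H}\label{H}
\Lambda^{-1}\G_{b_0}\le\Gamma\le\Lambda\G_{a_0}\qquad\text{on }S\times S.
\end{equation}

Let $\Omega$ be a bounded open set with $\overline\Omega\subset S$, and let $H_\varphi$ be the Perron--Wiener solution in $\Omega$ with datum $\varphi\in C(\partial\Omega)$. We fix $z_0=(x_0,t_0)\in\partial\Omega$. This point is \emph{$\Hop$-regular} if $H_\varphi(z)\to\varphi(z_0)$ as $z\to z_0$, for every $\varphi$. We also fix $\lambda\in\,]0,1[$. For integers $h,k\ge1$, let $\Ohk$ be the set of points $\zeta=(\xi,\tau)\in S\smallsetminus\Omega$ with
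$$\lambda^{k+1}\le t_0-\tau\le\lambda^k,\qquad \lambda^{1-h}\le\exp\left(\frac{d^2(x_0,\xi)}{t_0-\tau}\right)\le\lambda^{-h},\qquad \hat d(z_0,\zeta)\le\sqrt\lambda,$$
where $\hat d(z,\zeta)=(d^4(x,\xi)+(t-\tau)^2)^{1/4}$. Finally, $\Ca_a$ is the capacity associated with the kernel $\G_a$ (see Section \ref{pot}). Our purpose is a short proof of the main theorem of \cite{LTU}.

\begin{theorem}[{\cite[Theorem 1.1]{LTU}}]\label{main}
Under the hypotheses above, the following hold.
\begin{itemize}
\item[(i)] The point $z_0$ is $\Hop$-regular if, for some $0<a\le a_0$ and $b>b_0$,
\begin{equation}\label{suff}
\sum_{h,k=1}^{\infty}\frac{\Ca_a(\Ohk)}{|B(x_0,\lambda^{k/2})|}\,\lambda^{bh}=\infty.
\end{equation}
\item[(ii)] If $z_0$ is $\Hop$-regular, then for all $0<a\le a_0$ and $b\ge b_0$
\begin{equation}\label{nec}
\sum_{h,k=1}^{\infty}\frac{\Ca_b(\Ohk)}{|B(x_0,\lambda^{k/2})|}\,\lambda^{ah}=\infty.
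\end{equation}
\end{itemize}
\end{theorem}

Part (i) is the hard one. Our argument gives it in the following sharper form at no extra cost.

\begin{theorem}\label{sharp}
The point $z_0$ is $\Hop$-regular if
\begin{equation}\label{logcond}
\sup_{h\ge1}\ \frac{\lambda^{b_0h}}{\log(1+h)}\sum_{k=1}^\infty\frac{\Ca_{a_0}(\Ohk)}{|B(x_0,\lambda^{k/2})|}=\infty.
\end{equation}
\end{theorem}

The idea is to fix $h$, attach to each $\Ohk$ a potential bounded by $1$, and consider a finite sum $U$ of these potentials. Near $\Ohk$, the potentials of the later sets vanish, and $O(\log(1+h))$ neighbouring sets contribute at most $1$ each. The potentials of all the earlier sets add up to a solution, which exceeds its value at $z_0$ by at most $(1-\gamma)\sup U$, with $\gamma>0$ independent of $h$. The maximum principle then gives
$$\gamma\sup U\le U(z_0)+O(\log(1+h)).$$
Under \eqref{logcond} we can make $U(z_0)$ dominate the last term. Then $U/\sup U$ is at least $\gamma/2$ at $z_0$, and this forces regularity.

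Section \ref{pot} lists the standard facts that we take from potential theory. Section \ref{lemmas} contains three lemmas, and Section \ref{proofs} deduces the two theorems from them.

\subsection{Comments and earlier work}
For uniformly parabolic operators, tests with a double series go back to Lanconelli \cite{L75}. In \cite{LTU}, part (i) is derived from an estimate of the modulus of continuity of $H_\varphi$. That proof constructs Green kernels on regular cylinders, bounds them from below, applies interior H\"older estimates to their equilibrium potentials, and iterates over nested cylinders. It also needs a comparison between different values of $\lambda$. None of these steps occurs here, and we use no result of \cite{LTU}. We do not reprove the quantitative estimates of that paper.

For the heat equation the sharp criterion is due to Evans and Gariepy \cite{EG}, and Kim \cite{K} has recently shortened its proof, using an explicit barrier, a packing estimate and a stopping time. Jung, Kim and Lee \cite{JKL} reach the endpoint $b=b_0$ in (i) for uniformly parabolic operators and the Euclidean distance, through a Harnack inequality of Evans--Gariepy type. Theorem \ref{sharp} does not reach that endpoint, but it holds for all the operators and distances considered above.

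The overall plan, which is to obtain a uniform lower bound at $z_0$ and conclude by a zero--one law, is classical. It underlies the Borel--Cantelli proofs of Wiener's test \cite{Lam}, and the Landis-type tests of Kogoj, Lanconelli and Tralli \cite{KLT} and of Tralli and Uguzzoni \cite{TU}, which are the closest to ours in method. In \cite{TU} the key step is a pointwise bound for $\Gamma(z,\zeta)/\Gamma(z_0,\zeta)$ on carefully chosen sets, proved with H\"older estimates. Our simplification is Lemma \ref{sum}, where a fixed fraction of $\sup U$ is allowed as an error and then absorbed, so that no such bound is needed. Lemma \ref{mean} is the familiar passage from a Gaussian lower bound to an oscillation estimate, as in Fabes and Stroock \cite{FS}. Lemma \ref{zeroone} is a form of the zero--one law; compare \cite[Theorem 4.6]{LU}. The proof of (ii) follows the usual scheme of \cite{L73,LTU}.

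\section{Potentials and capacities}\label{pot}

All measures below are nonnegative and finite, with compact support in $S$. For a kernel $K$ we write $K*\mu(z)=\int K(z,\zeta)\,d\mu(\zeta)$, and for $F\subset S$ we set
$$\Ca_a(F)=\sup\{\mu(S)\,:\,\operatorname{supp}\mu\subset F,\ \G_a*\mu\le1\text{ in }S\}.$$
Since $\G_a$ decreases with $a$, the capacity $\Ca_a$ increases with $a$. The set $\Ohk$ is compact whenever $t_0-\lambda^k>T_1$. In all cases its capacity is finite, because $\G_a(z_0,\cdot)$ has a positive lower bound on it.

The words harmonic, superharmonic and subharmonic always refer to $\Hop$. By \cite[Theorem 3.9]{LU}, $\Hop$ makes $S$ a harmonic space in which the Perron method applies (see \cite{CC} for the general theory). Superharmonic functions are lower semicontinuous, and their class is stable under sums, minima and bounded increasing limits. The solution $H_\varphi$ is bounded and linear in $\varphi$, with $H_1=1$. It is the supremum of the \emph{lower functions} for $\varphi$, that is, of the subharmonic functions $f$ in $\Omega$ which are bounded above and satisfy $\limsup f\le\varphi$ at every point of $\partial\Omega$. We need three more facts.

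\medskip
\noindent\textbf{(P1) Minimum principle.} \emph{Let $O\subset\R^N\times\,]\tau,T[$ be open, with $T_1<\tau<T<T_2$, and let $w$ be superharmonic and bounded below in $O$. Suppose that $\liminf w\ge0$ at each point of $\partial O\cap\{t<T\}$, and also as $|x|\to\infty$ if $O$ is unbounded. Then $w\ge0$ in $O$.}

This follows by applying the minimum principle on bounded open sets \cite[Proposition 3.10]{LU} to $w+\varepsilon/(T-t)$ in $O\cap\{|x|<R\}$, with $R$ large.

\medskip
\noindent\textbf{(P2) Potentials.} \emph{The function $\Gamma*\mu$ is smooth and harmonic off $\operatorname{supp}\mu$. It vanishes in $\{t\le\tau\}$ if $\operatorname{supp}\mu\subset\{t\ge\tau\}$. It tends to $0$ as $|x|\to\infty$, uniformly for $t$ bounded above.}

Only the last claim needs a check. Let $(\xi,\tau)\in\operatorname{supp}\mu$, $t>\tau$ and $\rho=d(x,\xi)/\sqrt{t-\tau}$. For large $|x|$ we have $B(x_0,1)\subset B(x,2d(x,\xi))$, so (D2) and \eqref{H} give $\Gamma(z,\zeta)\le C(1+\rho)^{\log_2c_d}e^{-a_0\rho^2}$. By (D1), $\rho\to\infty$ uniformly.

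\medskip
\noindent\textbf{(P3) Equilibrium measure.} \emph{For a compact set $F\subset S$, let $W_F$ be the infimum of the nonnegative superharmonic functions in $S$ that are at least $1$ on $F$. There is a measure $\mu_F$ supported in $F$ such that $\Gamma*\mu_F\le1$ in $S$ and $W_F=\Gamma*\mu_F$ in $S\smallsetminus F$.}

This is \cite[Proposition 8.3]{LU}. It is stated there for the lower semicontinuous regularization of $W_F$, which equals $W_F$ off $F$ because $W_F$ is harmonic there by Perron's theorem. We use (P3) only for part (ii) of Theorem \ref{main}.

\section{Three lemmas}\label{lemmas}

We call $r>0$ \emph{admissible} if $T_1<t_0-3r^2$ and $t_0+3r^2<T_2$, and we put
$$Z(r)=B(x_0,r)\times\,]t_0-r^2,t_0+r^2[,\qquad \gamma=\frac{e^{-4b_0}}{\Lambda c_d^2}\in\,]0,1[.$$
By (D1), the cylinders $Z(r)$ form a basis of neighbourhoods of $z_0$. From \eqref{H} and (D2) we get
\begin{equation}\label{near}
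\Gamma(x,t,\xi,\tau)\ge\frac{\gamma}{|B(x_0,r)|}\qquad\text{if }x,\xi\in B(x_0,r)\text{ and }r^2\le t-\tau\le3r^2,
\end{equation}
since in that range $d^2(x,\xi)\le4(t-\tau)$ and $B(x,\sqrt{t-\tau})\subset B(x_0,4r)$.

\begin{lemma}\label{mean}
Let $r$ be admissible, and let $w\ge0$ be superharmonic in $S\cap\{t>t_0-3r^2\}$. Then
\begin{equation}\label{weak}
w(z)\ge\frac{\gamma}{|B(x_0,r)|}\int_{B(x_0,r)}w(\xi,t_0-2r^2)\,d\xi\qquad\text{for all }z\in Z(r).
\end{equation}
If $u$ is harmonic in the same strip and $0\le u\le M$ there, then
\begin{equation}\label{osc}
u(z)\le u(z_0)+(1-\gamma)M\qquad\text{for all }z\in Z(r).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=t_0-2r^2$ and take $\psi\in C_c(\R^N)$ with $0\le\psi\le w(\cdot,\tau)$. By \eqref{initial} and (P2), the minimum principle applies in $\R^N\times\,]\tau,t_0+r^2[$ and gives
$$w(z)\ge\int_{\R^N}\Gamma(z,\xi,\tau)\psi(\xi)\,d\xi.$$
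Using \eqref{near} and letting $\psi$ increase to $w(\cdot,\tau)$, we obtain \eqref{weak}. Now add \eqref{weak} for $u$ at $z_0$ to \eqref{weak} for $M-u$ at $z$. The result is $u(z_0)+M-u(z)\ge\gamma M$, which is \eqref{osc}.
\end{proof}

The next lemma is the heart of the proof. We define $r_k>0$ by $3r_k^2=\lambda^{k+1}$.

\begin{lemma}\label{sum}
Let $m,p\ge1$ and $n\ge m+p$ be integers, with $r_m$ admissible. For $m+p\le k\le n$, let $u_k=\Gamma*\mu_k$ satisfy $u_k\le1$ in $S$ and
$$\operatorname{supp}\mu_k\subset Z(r_{k-p})\cap\{t_0-\lambda^k\le t\le t_0-\lambda^{k+1}\}.$$
Then $U=\sum_ku_k$ satisfies
$$\gamma\sup_SU\le U(z_0)+p+1.$$
\end{lemma}

\begin{proof}
Let $M=\sup_SU$, which is finite. Fix $k$, and let $z$ belong to $Z(r_{k-p})\cap\{t<t_0-\lambda^{k+2}\}$, an open neighbourhood of $\operatorname{supp}\mu_k$. We split the terms $u_j(z)$ into three groups.
\begin{itemize}
\item The terms with $j\ge k+2$ vanish, by (P2).
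\item The terms with $k-p<j\le k+1$ add up to at most $p+1$.
\item The sum $u=\sum_{j\le k-p}u_j$ is harmonic for $t>t_0-\lambda^{k-p+1}=t_0-3r_{k-p}^2$, and $0\le u\le U\le M$. So \eqref{osc} gives $u(z)\le U(z_0)+(1-\gamma)M$.
\end{itemize}
Hence the inequality
$$U\le U(z_0)+(1-\gamma)M+p+1$$
holds in a neighbourhood of $F=\bigcup_k\operatorname{supp}\mu_k$. The function $U$ is harmonic off $F$, vanishes at times earlier than $F$, and tends to $0$ as $|x|\to\infty$. By (P1), the inequality holds in all of $S$. Taking the supremum of its left-hand side proves the lemma.
\end{proof}

\begin{lemma}\label{zeroone}
Let $c>0$. Suppose that for arbitrarily small $r$ there is a measure $\mu$, supported in $Z(r)\smallsetminus(\Omega\cup\{z_0\})$, with $\Gamma*\mu\le1$ in $S$ and $\Gamma*\mu(z_0)\ge c$. Then $z_0$ is $\Hop$-regular.
\end{lemma}

\begin{proof}
Suppose not. By linearity there is $\varphi\in C(\partial\Omega)$ with $\varphi(z_0)=0$ and $\limsup_{z\to z_0}H_\varphi(z)=1$. Put $\varepsilon=c/3$, and choose an open Euclidean ball $E$ centred at $z_0$, with $\overline E\subset S$, such that
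$$\varphi\le\varepsilon\ \text{ on }\partial\Omega\cap\overline E,\qquad H_\varphi\le1+\varepsilon\ \text{ on }\Omega\cap\overline E.$$
Let $\mu$ be as in the statement and $u=\Gamma*\mu$. By \eqref{near},
$$1\ge u(x_0,t_0+2r^2)\ge\frac{\gamma\,\mu(S)}{|B(x_0,r)|},$$
so $\mu(S)\to0$ as $r\to0$. Since $\Gamma$ is continuous off the diagonal, we can fix $r$ so small that $u\le\varepsilon$ on $\partial E$.

The function $g=1+2\varepsilon-u$ is harmonic in $\Omega$. It satisfies $g\ge2\varepsilon$ everywhere and $g\ge1+\varepsilon$ on $\partial E$. Thus $\liminf(g-f)\ge0$ on $\partial(\Omega\cap E)$ for each lower function $f$ for $\varphi$, and (P1) yields $H_\varphi\le g$ in $\Omega\cap E$. As $u$ is continuous at $z_0$, we obtain $1\le g(z_0)\le1+2\varepsilon-c<1$, a contradiction.
\end{proof}

\section{Proof of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sharp}]
By the definition of $\Ca_{a_0}$ and the upper bound in \eqref{H}, each $\Ohk$ carries a measure $\mu_k^h$ of mass at least $\Ca_{a_0}(\Ohk)/(2\Lambda)$ with $u_k^h:=\Gamma*\mu_k^h\le1$ in $S$. The lower bound in \eqref{H} gives
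\begin{equation}\label{value}
u_k^h(z_0)\ge\frac{\lambda^{b_0h}}{2\Lambda^2}\,\frac{\Ca_{a_0}(\Ohk)}{|B(x_0,\lambda^{k/2})|}.
\end{equation}
Let $p=p(h)$ be the least positive integer with $\lambda^{1-p}>3\max\{1,h\log(1/\lambda)\}$. Then $p\le C_\lambda\log(1+h)$. Every $(\xi,\tau)\in\Ohk$ satisfies
$$\max\{t_0-\tau,\,d^2(x_0,\xi)\}\le\lambda^k\max\{1,h\log(1/\lambda)\}<r_{k-p}^2,$$
so $\Ohk\subset Z(r_{k-p})$.

Let $m\ge1$ be any integer with $r_m$ admissible. By \eqref{logcond} and \eqref{value}, there is $h$ such that
$$\sum_{k=1}^\infty u_k^h(z_0)>(m+3)p\ge(m+p)+(p+1).$$
Each term is at most $1$. Hence, for large $n$, the function $U=\sum_{k=m+p}^nu_k^h$ satisfies $U(z_0)\ge p+1$, and Lemma \ref{sum} gives $\gamma\sup_SU\le2U(z_0)$. The measure
$$\mu=\frac1{\sup_SU}\sum_{k=m+p}^n\mu_k^h$$
is therefore supported in $Z(r_m)\smallsetminus(\Omega\cup\{z_0\})$, with $\Gamma*\mu\le1$ and $\Gamma*\mu(z_0)\ge\gamma/2$. Since $m$ can be arbitrarily large, Lemma \ref{zeroone} shows that $z_0$ is $\Hop$-regular.
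\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Recall that $\Ca_a\le\Ca_{a_0}$. If the supremum in \eqref{logcond} were a finite number $A$, the series in \eqref{suff} would be at most $A\sum_h\lambda^{(b-b_0)h}\log(1+h)<\infty$. So \eqref{suff} implies \eqref{logcond}, and Theorem \ref{sharp} applies.

\smallskip
(ii) Suppose that $z_0$ is $\Hop$-regular and that the series in \eqref{nec} converges for some $0<a\le a_0$ and $b\ge b_0$. Let $F=\Ohk$, with $t_0-\lambda^k>T_1$. Since $\G_b\le\Lambda\Gamma$, the measure in (P3) has mass at most $\Lambda\Ca_b(F)$. By \eqref{H} and (D2),
$$W_F(z_0)=\Gamma*\mu_F(z_0)\le\frac{\Lambda^2\lambda^{a_0(h-1)}}{|B(x_0,\lambda^{(k+1)/2})|}\,\Ca_b(F)\le C\,\frac{\Ca_b(F)}{|B(x_0,\lambda^{k/2})|}\,\lambda^{ah},$$
with $C$ independent of $h$ and $k$. Hence there are an integer $n\ge1$ and nonnegative superharmonic functions $v_k^h$ in $S$, for $k\ge n$ and $h\ge1$, such that $v_k^h\ge1$ on $\Ohk$ and $\sum_{h,k}v_k^h(z_0)<\gamma/2$. The function
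$$v=\min\Big\{1,\sum_{k\ge n}\sum_{h\ge1}v_k^h\Big\}$$
is superharmonic in $S$, and $v(z_0)<\gamma/2$. Let $E=\{\zeta\in S:\hat d(z_0,\zeta)<\lambda^{n/2}\}$. The sets $\Ohk$ with $k\ge n$ cover $(E\smallsetminus\Omega)\cap\{t<t_0\}$, so $v=1$ there.

Choose $\varphi\in C(\partial\Omega)$ with $0\le\varphi\le1$, $\varphi(z_0)=1$ and $\varphi=0$ outside $E$. Then $v\ge\varphi$ on $\partial\Omega\cap\{t<t_0\}$. Applying (P1) with $T=t_0$ to $v-f$, for each lower function $f$ for $\varphi$, we get $v\ge H_\varphi$ in $\Omega\cap\{t<t_0\}$. Since $z_0$ is $\Hop$-regular, it follows that $v\ge1/2$ at all points with $t<t_0$ close to $z_0$, whether or not they lie in $\Omega$. Now \eqref{weak}, with $r$ small, gives $v(z_0)\ge\gamma/2$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} C. Constantinescu and A. Cornea, \emph{Potential theory on harmonic spaces}, Springer, 1972.

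\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Wiener's criterion for the heat equation}, Arch. Rational Mech. Anal. \textbf{78} (1982), 293--314.

\bibitem{FS} E. B. Fabes and D. W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. \textbf{96} (1986), 327--338.

\bibitem{JKL} P. Jung, S. Kim and S. Lee, \emph{Wiener-type criteria for parabolic equations with two-sided Gaussian bounds}, arXiv:2611.31788 (2026).

\bibitem{K} S. Kim, \emph{A quantitative Wiener criterion for the heat equation}, arXiv:2611.39691 (2026).

\bibitem{KLT} A. E. Kogoj, E. Lanconelli and G. Tralli, \emph{Wiener-Landis criterion for Kolmogorov-type operators}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 2467--2485; arXiv:1701.01073.

\bibitem{Lam} J. Lamperti, \emph{Wiener's test and Markov chains}, J. Math. Anal. Appl. \textbf{6} (1963), 58--66.

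\bibitem{L73} E. Lanconelli, \emph{Sul problema di Dirichlet per l'equazione del calore}, Ann. Mat. Pura Appl. (4) \textbf{97} (1973), 83--114.

\bibitem{L75} E. Lanconelli, \emph{Sul problema di Dirichlet per equazioni paraboliche del secondo ordine a coefficienti discontinui}, Ann. Mat. Pura Appl. (4) \textbf{106} (1975), 11--38.

\bibitem{LTU} E. Lanconelli, G. Tralli and F. Uguzzoni, \emph{Wiener-type tests from a two-sided Gaussian bound}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 217--244; arXiv:1504.00519.

\bibitem{LU} E. Lanconelli and F. Uguzzoni, \emph{Potential analysis for a class of diffusion equations: a Gaussian bounds approach}, J. Differential Equations \textbf{248} (2010), 2329--2367.

\bibitem{TU} G. Tralli and F. Uguzzoni, \emph{A Wiener test \`a la Landis for evolutive H\"ormander operators}, J. Funct. Anal. \textbf{278} (2020), 108410; arXiv:1903.04438.

\end{thebibliography}

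\end{document}
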